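\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=2.6cm]{geometry}

\title{Kernel dimensions as spectral flows of dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Cc}{{\cal C}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\Kk}{{\cal K}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\SF}{{\rm Sf}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\half}{{\frac{1}{2}}}

\begin{document}

\maketitle

\begin{abstract}
A unitary dilation of an essentially unitary contraction determines a line segment of self-adjoint Fredholm operators. The spectral flow along the first half of this segment is shown to be minus the dimension of the kernel of the contraction, with no symmetry assumed. This yields a short proof of the theorem of De Nittis and Schulz-Baldes expressing the $\ZM_2$ index of an odd symmetric operator as a $\ZM_2$-valued spectral flow. Neither the operator nor its dilation has to be deformed.
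\end{abstract}

\vspace{1cm}

Spectral flow goes back to Atiyah, Patodi and Singer \cite{APS}, and its analytic definition, recalled in Section~\ref{sec-flow}, to Phillips \cite{Phi1}. Suppose that $U$ is a unitary dilation of an essentially unitary contraction $T$ on $\Kk$, and that $F$ is the reflection in $\Kk$. Then the flow from $F$ to $U^*FU$ along compact perturbations equals $-\Ind(T)$ \cite{Phi2}. In the odd symmetric case both numbers vanish, but the parity $\Ind_2(T)$ of $\dim(\Ker(T))$ remains as an invariant \cite{AS,Sch}. The main result of De Nittis and Schulz-Baldes \cite[Theorem~7]{DS} identifies it with the parity of the flow along the first half of any symmetric path. Their proof uses the classification of the components of the odd symmetric Fredholm operators \cite{Sch} to deform $T$ into a model operator. It then computes the flow for the Halmos dilation of the model, and deforms an arbitrary odd symmetric dilation into a Halmos dilation. Doll and Schulz-Baldes \cite{DoS} later called this invariant the odd half-spectral flow, included it in a system of formulas for all $\ZM_2$-valued real index pairings, and reduced it to an orientation flow of skew-adjoint operators. A Robbin-Salamon theorem for it is proved in \cite{BH}.

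\vspace{.2cm}

The proof given here needs no classification, model operator or orientation flow, and not even the stability of $\Ind_2$. Its point is that the $\ZM_2$ formula is the reduction of an identity between integers which holds for every dilation: on the first half of the segment from $F$ to $U^*FU$ the flow is $-\dim(\Ker(T))$. This is read off from one $2\times2$ matrix in Section~\ref{sec-halves}, where the formula of Phillips comes out as a by-product. The symmetry, introduced in Section~\ref{sec-quat}, only serves to show in Section~\ref{sec-main} that changing the path adds an even number. The one result on spectral flow that is quoted is Theorem~\ref{theo-Phillips}.

\vspace{.2cm}

The ingredients have well-known sources. That a segment between two self-adjoint unitaries can meet the non-invertible operators only at its midpoint belongs to the approach of \cite{Phi2} to the integer formula and is spelled out in \cite[Section~5]{BCP}; an analogue for complex structures is in \cite{CPS}. The kernel at the midpoint consists of the two subspaces defining the index of a pair of projections \cite{ASS}, and Katsura and Koma \cite{KK} define a $\ZM_2$ index by one of them. Kramers degeneracy at the midpoint is also how independence of the path is obtained in \cite{DS}. What this note contributes is to stop the integer computation at the crossing, and to observe that this replaces all the deformations of $T$ and $U$.

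\section{Spectral flow under compact perturbations}
\label{sec-flow}

Hilbert spaces are complex and separable. A \emph{path} is a norm continuous map $s\in[t,t']\mapsto H_s$ into the bounded self-adjoint Fredholm operators on a Hilbert space $\Hh$. By compactness there are a partition $t=s_0<\ldots<s_N=t'$ and numbers $a_n<0<b_n$, which can be taken arbitrarily close to $0$, such that for $s\in[s_{n-1},s_n]$ neither $a_n$ nor $b_n$ is in the spectrum of $H_s$ and the spectral projection $\chi_{(a_n,b_n]}(H_s)$ has finite rank. With the conventions of \cite{DS}, the spectral flow is
\begin{equation}
\label{eq-def}
\SF(s\in[t,t']\mapsto H_s)
\;=\;
\sum_{n=1}^N\Big(\Tr\,\chi_{(a_n,0]}(H_{s_{n-1}})\,-\,\Tr\,\chi_{(a_n,0]}(H_{s_n})\Big)
\;.
\end{equation}
Thus a zero eigenvalue is counted with the negative ones. The definition in \cite{Phi1} turns into \eqref{eq-def} when the signs of both $H_s$ and the flow are reversed. A textbook account is \cite{DSW}.

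\begin{theo}
\label{theo-Phillips}
{\rm \cite{Phi1}} The integer \eqref{eq-def} does not depend on the choices made. It is additive under concatenation and invariant under homotopies of paths with fixed endpoints.
\end{theo}

Suppose that two paths $L$ and $H$ on $[0,t]$ satisfy $L_0=H_0$ and that $H_s-L_s$ is compact for all $s$. Then $(r,s)\mapsto(1-r)L_s+rH_s$ maps a rectangle into the self-adjoint Fredholm operators and is constant on the edge $s=0$. Theorem~\ref{theo-Phillips} relates the other three edges:
\begin{equation}
\label{eq-triangle}
\SF(s\in[0,t]\mapsto H_s)
\;=\;
\SF(s\in[0,t]\mapsto L_s)\,+\,\SF\big(r\in[0,1]\mapsto(1-r)L_t+rH_t\big)
\;.
\end{equation}
The following standard fact is immediate from the definition.

\begin{lemma}
\label{lem-finite}
Let $\Nn$ be a finite-dimensional subspace which is invariant under every $H_s$ and such that every $H_s|_{\Nn^\perp}$ is invertible. If $m(s)$ is the number of non-positive eigenvalues of $H_s|_\Nn$, counted with multiplicity, then $\SF(s\in[t,t']\mapsto H_s)=m(t)-m(t')$.
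\end{lemma}

\noindent {\bf Proof.} Take the $a_n$ so close to $0$ that no $H_s|_{\Nn^\perp}$ has spectrum in $[a_n,0]$. Then $m(s)-\Tr\,\chi_{(a_n,0]}(H_s)$ counts the eigenvalues of $H_s|_\Nn$ below $a_n$, a number which is constant on $[s_{n-1},s_n]$. Hence \eqref{eq-def} telescopes.
\hfill $\Box$

\section{The two halves of the spectral flow of a dilation}
\label{sec-halves}

Let $T$ be a contraction on $\Kk$ which is essentially unitary, meaning that $\one-T^*T$ and $\one-TT^*$ are compact. A unitary dilation of $T$ consists of an isometry $\Pi:\Kk\to\Hh$ and a unitary $U$ on $\Hh$ with $\Pi^*U\Pi=T$. Identifying $\Kk$ with $\Pi\Kk$, one has on $\Hh=\Kk\oplus\Kk^\perp$
$$
U\;=\;\begin{pmatrix}T&B\\C&D\end{pmatrix}\;,
\qquad
F\;=\;2\,\Pi\Pi^*-\one\;=\;\begin{pmatrix}\one&0\\0&-\one\end{pmatrix}\;.
$$
Since $BB^*=\one-TT^*$ and $C^*C=\one-T^*T$, the operators $B$, $C$ and hence $[F,U]$ are compact. Consequently
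$$
L_s\;=\;F+s\,U^*[F,U]\;=\;(1-s)\,F+s\,U^*FU\;,
\qquad s\in[0,1]\;,
$$
is a path of compact perturbations of $F$.

\begin{proposi}
\label{prop-halves}
For every unitary dilation of an essentially unitary contraction $T$,
$$
\SF(s\in[0,\tfrac12]\mapsto L_s)\;=\;-\dim(\Ker(T))\;,
\qquad
\SF(s\in[\tfrac12,1]\mapsto L_s)\;=\;\dim(\Ker(T^*))\;.
$$
\end{proposi}

\noindent {\bf Proof.} Because $F$ and $U^*FU$ are unitary, the triangle inequality gives
\begin{equation}
\label{eq-bound}
\|L_s\psi\|\;\geq\;|1-2s|\,\|\psi\|\;,\qquad\psi\in\Hh\;,
\end{equation}
so $L_s$ is injective for $s\neq\half$. At the midpoint,
\begin{equation}
\label{eq-mid}
U\,L_\half\;=\;\tfrac12\,(UF+FU)\;=\;\begin{pmatrix}T&0\\0&-D\end{pmatrix}\;.
\end{equation}
Thus the finite-dimensional space $\Nn=\Ker(L_\half)$ equals $\Ker(T)\oplus\Ker(D)$. As $L_s=(1-2s)F+2sL_\half$, the operator $L_s$ is multiplication by $1-2s$ on $\Ker(T)$ and by $2s-1$ on $\Ker(D)$. On $\Nn^\perp$ every $L_s$ is self-adjoint, Fredholm and injective, hence invertible. So Lemma~\ref{lem-finite} applies, with
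$$
m(0)=\dim(\Ker(D))\;,\qquad m(\tfrac12)=\dim(\Nn)\;,\qquad m(1)=\dim(\Ker(T))\;.
$$
This proves the first formula. For the second, note that $U$ maps $\Ker(D)=\Kk^\perp\cap U^*\Kk$ onto $U\Kk^\perp\cap\Kk=\Ker(T^*)$.
\hfill $\Box$

\vspace{.2cm}

Adding the two halves and applying \eqref{eq-triangle} with $t=1$, where the last term vanishes, one recovers the integer formula, which is Theorem~2 of \cite{DS}.

\begin{theo}
\label{theo-integer}
{\rm \cite{Phi2}} Every path $s\in[0,1]\mapsto F_s$ from $F$ to $U^*FU$ with all $F_s-F$ compact has spectral flow $-\Ind(T)=\dim(\Ker(T^*))-\dim(\Ker(T))$.
\end{theo}

\section{Quaternionic structures and even spectral flows}
\label{sec-quat}

A quaternionic structure on $\Hh$ is an anti-unitary $\vartheta$ with $\vartheta^2=-\one$. Kramers degeneracy will be used in the following form.

\begin{lemma}
\label{lem-Kramers}
A path of operators commuting with a quaternionic structure $\vartheta$ has even spectral flow.
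\end{lemma}

\noindent {\bf Proof.} The range of each projection in \eqref{eq-def} is a sum of eigenspaces for real eigenvalues, and so is invariant under $\vartheta$. Let $d$ be its dimension. In a basis, $\vartheta$ acts on it by $v\mapsto A\overline{v}$ with a matrix satisfying $A\overline{A}=-\one$. Hence $(-1)^d=|\det(A)|^2$, and $d$ is even.
\hfill $\Box$

\vspace{.2cm}

Now let $\Hh$ carry a complex conjugation $\Cc$ and a unitary $I$ which commutes with $\Cc$ and satisfies $I^2=-\one$. The transpose of an operator $A$ is $A^t=\Cc A^*\Cc$, and $A$ is called odd symmetric if $I^*A^tI=A$. In terms of the quaternionic structure $\tau=\Cc I$ one has $I^*A^tI=\tau^{-1}A^*\tau$. An odd symmetric unitary $U$ therefore satisfies $\tau U=U^*\tau$, and it gives rise to a second quaternionic structure:
\begin{equation}
\label{eq-theta}
\vartheta\;=\;\tau U\;,
\qquad
\vartheta^2\;=\;\tau U\,U^*\tau\;=\;-\one\;.
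\end{equation}

\section{$\ZM_2$ spectral flow of an odd symmetric dilation}
\label{sec-main}

Let $\Kk$ also carry a conjugation and a real unitary $I_\Kk$ with $(I_\Kk)^2=-\one$, and let $T$ be odd symmetric. An odd symmetric dilation of $T$ is a unitary dilation for which $U$ is odd symmetric, $I_\Kk=\Pi^*I\Pi$, and $\Pi$ respects the conjugations. (The last condition is implicit in \cite{DS}, where the $\ZM_2$ flow is only defined for odd symmetric $F$.) As the compression $I_\Kk$ of $I$ is unitary, $\Kk$ is invariant under $I$ and $I^*=-I$, as well as under $\Cc$. Hence $F$ commutes with $\tau$.

\vspace{.2cm}

Let us call a path $s\in[0,1]\mapsto F_s$ \emph{admissible} if $F_0=F$ and, for all $s$,
\begin{equation}
\label{eq-adm}
F_s-F\;\mbox{ is compact}\;,
\qquad
F_{1-s}\;=\;(IU)^*(F_s)^t(IU)\;.
\end{equation}
These are the conditions of \cite{DS}, except that the normalization $\|F_s\|=1$ is not required. The $\ZM_2$ spectral flow of an admissible path is defined as
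$$
\SF_2(s\in[0,1]\mapsto F_s)\;=\;\SF(s\in[0,\tfrac12]\mapsto F_s)\;\;{\rm mod}\;2\;.
$$
The next statement is Theorem~7 of \cite{DS}, together with the independence of the path that makes $\SF_2(F,U)$ well defined.

\begin{theo}
\label{theo-main}
Let $U$ be an odd symmetric dilation of an odd symmetric, essentially unitary contraction $T$, and $\Ind_2(T)=\dim(\Ker(T))\;{\rm mod}\;2$. Then the path $L$ is admissible, all admissible paths have the same $\ZM_2$ spectral flow $\SF_2(F,U)$, and
$$
\Ind_2(T)\;=\;\SF_2(F,U)\;=\;\SF_2\big(s\in[0,1]\mapsto F+s\,U^*[F,U]\big)\;.
$$
\end{theo}

\noindent {\bf Proof.} With $\vartheta$ as in \eqref{eq-theta}, the second condition in \eqref{eq-adm} reads $F_{1-s}=\vartheta^{-1}F_s\vartheta$. Conjugation by $\vartheta$ is a real-linear involution taking $F$ to $U^*FU$. It thus takes $L_s$ to $L_{1-s}$, so $L$ is admissible. For any admissible path, \eqref{eq-triangle} and Proposition~\ref{prop-halves} give
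$$
\SF(s\in[0,\tfrac12]\mapsto F_s)
\;=\;
-\dim(\Ker(T))\,+\,\SF\big(r\in[0,1]\mapsto(1-r)L_\half+rF_\half\big)\;.
$$
Both $L_\half$ and $F_\half$ commute with $\vartheta$, so the last term is even by Lemma~\ref{lem-Kramers}.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Remark 1} The symmetry of the path $F_s$ was used only at $s=\half$. It also shows that the treatment of zero eigenvalues in \eqref{eq-def} is immaterial for Theorem~\ref{theo-main}. Counting them as positive changes the flow on $[0,\half]$ by $\dim(\Ker(F_\half))$, which is even because this kernel is invariant under $\vartheta$.
\hfill $\diamond$

\vspace{.2cm}

\noindent {\bf Remark 2} Essential unitarity can be dispensed with. Let $T$ be any Fredholm contraction. By \eqref{eq-bound}, the self-adjoint operator $L_s$ is still invertible for $s\neq\half$. In the Calkin algebra, as in every unital ring, $\one-XY$ is invertible if and only if $\one-YX$ is. Since $TT^*=\one-BB^*$ and $T^*T=\one-C^*C$ are Fredholm, so are $D^*D=\one-B^*B$ and $DD^*=\one-CC^*$. Hence $D$ is Fredholm, and by \eqref{eq-mid} so is $L_\half$. Therefore Proposition~\ref{prop-halves} and Theorems~\ref{theo-integer} and \ref{theo-main} hold for $T$ with the same proofs, provided that compactness is required of $F_s-L_s$ in place of $F_s-F$. For essentially unitary $T$ these two requirements are equivalent.
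\hfill $\diamond$

\end{document}
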